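# A square-root law for the price impact in the Santa Fe limit order book model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the response of the Santa Fe (zero-intelligence) limit order book model to a metaorder, that is, a large order executed gradually through market orders. Our main result is a scaling limit for vanishing order size. In the limit, the best quotes oscillate inside a window whose edges solve a deterministic free boundary problem. This determines the mean price before, during and after the execution, and the resulting impact obeys a square-root law. If a metaorder of size $q$ is executed at a small participation rate and within a small fraction of the lifetime of a limit order, its permanent impact equals $\sqrt q$ to leading order in the natural units of the model, whatever the schedule. We also compute the relaxation of the price, the limiting spread and the limiting depth profile.

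***Keywords—*** limit order book, market impact, square-root law, fluid limit, averaging

***Mathematics subject classification—*** 60F17, 60K25, 91B26

## 1 Introduction

A limit order book stores the unexecuted buy and sell orders of a market. A trader who wants to buy much more than is offered near the best quote splits the purchase into many small market orders. The whole sequence is called a metaorder, and the mean price change it causes is its impact. Empirically, impact grows roughly like the square root of the size, cf. [2, 23]. In this paper we derive such a law from a standard order book model in which all orders arrive according to Poisson processes.

The model is due to Daniels, Farmer, Gillemot, Iori and Smith [4] and Smith, Farmer, Gillemot and Krishnamurthy [21], and is known as the Santa Fe model. For zero tick size it has one dimensionless parameter, the granularity $\varepsilon$. Computing its impact function, spread and depth profile was among the original aims of [4, 21]. Their simulations show that impact is strongly concave for small $\varepsilon$. In the same regime their mean-field theory is quantitatively accurate only for the spread. Wakatsuki and Kanazawa [24] recently derived the mean-field equations systematically and also documented their limitations.

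Rigorous work on Poisson order books has established ergodicity and diffusive limits for books with finitely many price levels, cf. [1, 3, 8]. The scaling limits in [6, 7] prescribe the law of the price changes as part of the model. To the best of our knowledge, the impact function of the Santa Fe model has not been determined.

Existing explanations of the square-root law use ingredients which this model lacks. Tóth et al. [23] and Mastromatteo, Tóth and Bouchaud [15] simulate a latent book with long memory in the order flow. In [5, 16] the orders diffuse in price, and the law is obtained from equations for the mean densities. The approach of [10, 17] combines Hawkes order flow with no-arbitrage arguments. Ravagnani and Lillo [19] add memory to the Santa Fe model in order to obtain a concave price path and reversion after the execution.

We leave the model unchanged and determine its response to a metaorder as $\varepsilon\to0$. The book may be arbitrarily old when the execution starts. In the natural units of the model, a small metaorder of size $q$ and short duration $T$ has impact
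$$
I(t)\approx\sqrt q\;\frac{1-e^{-t}/2}{\sqrt{1-e^{-t}}},\qquad t\gg T .
$$
Thus the impact is proportional to $\sqrt q$, it does not depend on the schedule, and it relaxes to the permanent value $\sqrt q$. The reason is that the unperturbed book is critical. A relative excess $m$ of buy orders depletes the standing sell volume at a rate of order $\sqrt m$ instead of $m$.

The method comes from Kreher and Milbradt [12], who derive a jump diffusion limit for a different order book model. They complete the order flow by fictitious events, so that the driving noise does not depend on the book. They then replace the volume increments by their conditional expectations. Finally, they pass from volumes *relative* to the price to *absolute* volumes, prove convergence there, and shift back. The change of coordinates is decisive for our problem. The Santa Fe model is usually analysed in the frame of the price, where its equations do not close. In that frame the volumes have no fluid limit, because the price keeps making jumps of order one. The absolute volumes do converge.

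The Lipschitz theory used in [12] is not available here, since our price is a discontinuous function of the volumes. We therefore describe the quotes by their occupation measures, as in the averaging method of [9, 13]. At almost every time these measures solve the differential equation which Luckock [14] found for a book without cancellations. The window between the standing volumes is the analogue of his competitive window, studied rigorously by Kelly and Yudovina [11] and Swart [22]. Peržina and Swart [18] remark that this window should persist in a limiting sense under slow cancellation. Our conservation law (5.3) is an instance of the linear functionals of [22]. What is new is the motion of the window, its uniqueness, and the impact law that follows.

### 1.1 Square-root impact: empirical motivation

The empirical law is usually written as $I\approx Y\sigma_D\sqrt{Q/V_D}$. Here $Q$ is the size of the metaorder, $\sigma_D$ and $V_D$ are the daily volatility and volume, and $Y$ is of order one, cf. [16, 23]. Its notable features are the exponent and the weak dependence on the schedule. Current models of price diffusion take it as an input, cf. [20].

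We obtain both features for the impact after the execution. During the execution our impact also grows like the square root of the size at fixed duration, but it depends on that duration. We do not claim that the model reproduces all empirical properties of impact.

### 1.2 Outline of the paper

Section 2 defines the model and states the results. Section 3 treats execution at a constant rate. Section 4 divides the proof of the main result into five steps, and Section 5 supplies all details. Two elementary lemmas are proved in the appendix.

**Notation.** We write $x^+=\max(x,0)$, and "a.e." refers to Lebesgue measure. For $-\infty\le s<t$ we put
$$
\langle y\rangle_{s,t}:=\frac1{e^t-e^s}\int_s^t e^u y(u)\,du .
$$
Constants $c,C>0$ may change from line to line and never depend on $n$.

## 2 Setup and main result

In [4, 21], limit orders arrive on each side at a rate of $\alpha$ shares per unit of price and time. Market orders arrive at a total rate of $\mu$ shares per unit of time. Standing orders are cancelled at rate $\delta$, and every order consists of $\sigma$ shares. As in those papers, we measure time in units of $1/\delta$, price in units of $p_c=\mu/(2\alpha)$, and volume in units of $N_c=\mu/(2\delta)$. The tick size is zero. The remaining parameter is $\varepsilon=\sigma/N_c$, and we put $n:=1/\varepsilon\geq1$. Each order has volume $1/n$.

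### 2.1 The initial state

Let $\Pi_a,\Pi_b$ be independent Poisson random measures on $\mathbb R\times\mathbb R\times(0,\infty)$ with intensity $n\,dt\,dx\,e^{-\zeta}d\zeta$. A point $(t,x,\zeta)$ of $\Pi_a$ (resp. $\Pi_b$) is a potential sell (resp. buy) order with submission time $t$, price $x$ and lifetime $\zeta$.

The book opens at time $-t_n$. It then contains the potential sell orders with positive price and the potential buy orders with negative price which have been submitted and have not yet expired.

**Assumption 1** (Age of the book). We have $t_n\ge1$ and $t_n\to\infty$.

There is no upper bound on $t_n$, so our results hold uniformly for old books.

### 2.2 Order flow and event types

Independently of $\Pi_a$, $\Pi_b$ and each other, sell market orders arrive at rate $n$ and buy market orders at rate $n\nu(t)$, where $\nu:=1+m$. The function $m$ describes the metaorder.

**Assumption 2** (The metaorder). The function $m$ is measurable and vanishes outside $(0,T]$. On $(0,T]$ it is bounded above and bounded away from zero.

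We call $m$ the participation rate and $q:=\int_0^Tm(t)\,dt$ the size, and we put $\bar m:=\sup m$. Let $A^{(n)}(t)$ be the lowest sell price and $B^{(n)}(t)$ the highest buy price in the book. Three types of events occur after time $-t_n$.

1. A potential sell order $(t,x,\zeta)$ enters the book if $x>B^{(n)}(t-)$. A potential buy order enters if $x<A^{(n)}(t-)$. All other potential orders are fictitious and have no effect.
2. A buy market order removes the lowest sell order. A sell market order removes the highest buy order.
3. An order which is still in the book at the end of its lifetime is cancelled.

### 2.3 State dynamics of the order book

These rules define the book uniquely. Indeed, a bounded time interval starting at $-t_n$ contains a finite number $N$ of market orders. On each side, take the $(N+1)$-th best initial order among those which do not expire during the interval. The quotes stay between the prices of these two orders, and only finitely many events take place there. Outside this price range, each potential order is accepted or rejected regardless of the quotes.

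We set $A^{(n)}=B^{(n)}=0$ before time $-t_n$. The mid-price is $P^{(n)}:=(A^{(n)}+B^{(n)})/2$. As a reference price we use its average just before the metaorder, $c_n:=\int_{-1}^0P^{(n)}(t)\,dt$. The cumulative absolute volumes are
$$
\begin{aligned}
V^{(n)}_a(t,x)&:=\tfrac1n\#\{\text{sell orders at time }t\text{ with price}\le c_n+x\},\\
V^{(n)}_b(t,x)&:=\tfrac1n\#\{\text{buy orders at time }t\text{ with price}\ge c_n+x\}.
\end{aligned}\tag{2.1}
$$

### 2.4 The main result: fluid limit and price impact

For $\nu\ge1$ let $w_\nu:=\sqrt\nu\arcsin(1/\sqrt\nu)$. For $0\le w\le w_\nu$ and $\varphi:=w/\sqrt\nu$, define
$$
p_a(\nu,w):=\frac{\sqrt\nu-\sin\varphi}{\sqrt\nu\cos\varphi},\qquad p_b(\nu,w):=\frac{1-\sqrt\nu\sin\varphi}{\cos\varphi},\tag{2.2}
$$
with the value $0$ for both at $(\nu,w)=(1,\pi/2)$.

Given functions $L,R$, we write $w:=R-L$ and abbreviate $p_a(t):=p_a(\nu(t),w(t))$, and likewise $p_b(t)$. The limit system is
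$$
\begin{gathered}
(L,R)=\left(-\tfrac\pi4,\tfrac\pi4\right)\text{ on }(-\infty,0],\qquad 0\le w(t)\le w_{\nu(t)}\text{ for a.e. }t,\\
R(t)=\frac\pi4+\int_0^t\nu(s)p_a(s)\,ds,\qquad L(t)=\sup_{s<t}\,\langle L-p_b\rangle_{s,t},\qquad t>0 .
\end{gathered}\tag{2.3}
$$
Here $(L,R)$ is the price window which carries no macroscopic volume. The numbers $p_a$ and $p_b$ are the fractions of time which the ask spends at $R$ and the bid spends at $L$. We put
$$
I(t):=\tfrac12\big(L(t)+R(t)+\nu(t)p_a(t)-p_b(t)-m(t)\big).\tag{2.4}
$$
For $t>T$ this reduces to $(L(t)+R(t))/2$.

**Theorem 2.1** (Main result). *Under Assumptions 1 and 2, the system (2.3) has exactly one locally bounded measurable solution. Moreover, the following hold as $n\to\infty$.*

*i) In probability, uniformly on compact subsets of $\mathbb R^2$,*
$$
V_a^{(n)}(t,x)\to(x-R(t))^+,\qquad V_b^{(n)}(t,x)\to\sup_{s\le t}\int_s^te^{u-t}\big(L(u)-p_b(u)-x\big)\,du .
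$$

*ii) For all $t_1<t_2$, in $L^1(\mathbb P)$,*
$$
\int_{t_1}^{t_2}(A^{(n)}-c_n)\,dt\to\int_{t_1}^{t_2}(L+1-p_b)\,dt,\qquad
\int_{t_1}^{t_2}(B^{(n)}-c_n)\,dt\to\int_{t_1}^{t_2}(R-\nu+\nu p_a)\,dt .
$$

*iii) For all $0\le t_1<t_2$,*
$$
\int_{t_1}^{t_2}\mathbb E\big[P^{(n)}(t)-P^{(n)}(0)\big]\,dt\to\int_{t_1}^{t_2}I(t)\,dt .
$$

Thus $I$ is the impact of the metaorder. To describe it, let
$$
\Psi(t):=\frac{1-e^{-t}/2}{\sqrt{1-e^{-t}}},\qquad \Psi(\infty):=1 .
$$

**Theorem 2.2** (Square-root law). *The permanent impact $J:=I(\infty):=\lim_{t\to\infty}I(t)$ exists.*

*i) There are absolute constants $c,C>0$ with the following property. For every $m$ as in Assumption 2 and every $t\in(0,\infty]$ with $T+\sqrt{\bar m}\le c\min(1,t)$,*
$$
\left|\frac{I(t)}{\sqrt q\,\Psi(t)}-1\right|\le C\,\frac{T+\sqrt{\bar m}}{\min(1,t)} .
$$
*In particular, $J=\sqrt q\,\big(1+O(T+\sqrt{\bar m})\big)$.*

*ii) If $m>0$ is a fixed constant on $(0,T]$ and $q=mT\to0$, then*
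$$
J\sim Y(m)\sqrt q,\qquad Y(m):=\sqrt{2(1-\sin w_{1+m})/m}\,.
$$

*iii) If $T$ is fixed and $m$ is a constant tending to zero, then $I(t)\sim\sqrt m\,(1+t)$ for $0<t<T$, and*
$$
\frac J{\sqrt m}\to\begin{cases}\sqrt{e^T-1},&T\le\log2,\\ 1+T-\log2,&T\ge\log 2.\end{cases}
$$

In the original units, part i) says that a metaorder of $Q$ shares has the permanent impact $\sqrt{\mu\delta Q/2}\,/\alpha$ to leading order. At negative times, Theorem 2.1 describes the unperturbed book.

**Corollary 2.3.** *Let $t_1<t_2\le0$ and $d,q'>0$. The averages over $[t_1,t_2]$ of the following quantities converge in probability.*

*i) The spread converges to $2-\pi/2$.*

*ii) The sell volume within distance $d$ of the ask converges to $\int_0^d\sin(\min(z,\pi/2))\,dz$.*

*iii) The change of the ask which a single market order of volume $q'$ would cause converges to $\pi/2-1+q'$.*

Part iii) identifies the instantaneous impact function of [4, 21] in the limit. It is affine with a jump at zero, which accounts for the concavity seen there.

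**Remark 2.4.** The limit $n\to\infty$ is taken first, with $m$ and $t$ fixed. We do not determine how fast $q$ may decrease, or $t$ increase, with $n$. The quotes oscillate on the time scale $1/n$, so our statements about them concern averages over arbitrarily short fixed time intervals.

## 3 Examples of metaorders

**Example 1** (Constant participation rate). Let $m$ be constant on $(0,T]$, and put
$$
\nu=1+m,\qquad v:=\sqrt{m(1+m)},\qquad \kappa:=\pi/2-w_\nu .
$$
Then for $0<t<T$,
$$
R(t)=\frac\pi4+vt,\qquad L(t)=R(t)-w_\nu,\qquad I(t)=vt+\frac{\kappa+v-m}2 .\tag{3.1}
$$
Indeed, Lemma A.1 gives $p_b=0$ and $\nu p_a=v$ at $w=w_\nu$. The function $L$ is non-decreasing on $(-\infty,T]$ and continuous on $(0,T]$, so it satisfies the last equation in (2.3). Uniqueness holds on every half-line $(-\infty,t]$ by Proposition 4.5 below. Since $\kappa\sim v\sim\sqrt m$ as $m\to0$, the response to a small imbalance is not linear.

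**Example 2** (The effect of speed). The exponent in Theorem 2.2 ii) equals $1/2$ at every participation rate. Only the prefactor changes: $Y(0+)=1$, $Y(0.01)\approx0.92$, $Y(0.1)\approx0.77$ and $Y(1)\approx0.46$.

For small $m$ and $T$, the price stays near $\sqrt{q/T}$ during the execution. It is close to $\frac12\sqrt{q/t}$ in the range $T+\sqrt m\ll t\ll1$, and it finally settles near $\sqrt q$.

## 4 Sketch of the proof of the main result (Theorem 2.1)

We now state the intermediate results, which are proved in Section 5. The superscript $(n)$ is dropped from $A$, $B$ and $P$.

### Step 1: A priori bounds from the state-independent order flow

Let
$$
D(t):=\sup_{[t,t+1]}A-\inf_{[t,t+1]}B,\qquad
\Gamma(t):=\sup_{r\ge1}\frac{\#\{\text{orders in the book at time }t\text{ within distance }r\text{ of }P(t)\}}{nr}.
$$
The following bounds use only that the book is a subset of the Poisson flow of potential orders.

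**Proposition 4.1.** *We have $\sup_{n,t}\big(\mathbb E D(t)^2+\mathbb E\Gamma(t)\big)<\infty$. Moreover, the variables*
$$
\Lambda_n:=\sup_{t\in\mathbb R}\frac{|A(t)-c_n|+|B(t)-c_n|}{1+t^2}
$$
*are bounded in $L^2(\mathbb P)$.*

### Step 2: Fluid approximation of the absolute volumes

We encode the quotes by
$$
F_n(t,x):=\mathbf 1(A(t)>c_n+x),\qquad G_n(t,x):=\mathbf 1(B(t)<c_n+x).
$$
In absolute coordinates, the drift of the volumes is affine in these functions and in the volumes themselves. Solving the corresponding linear equation leads to
$$
\begin{aligned}
\mathcal V_a[F,G](t,x)&:=\int_{-\infty}^te^{s-t}\Big(\int_{-\infty}^xG(s,y)\,dy-\nu(s)\big(1-F(s,x)\big)\Big)ds,\\
\mathcal V_b[F,G](t,x)&:=\int_{-\infty}^te^{s-t}\Big(\int_x^\infty F(s,y)\,dy-\big(1-G(s,x)\big)\Big)ds .
\end{aligned}\tag{4.1}
$$

**Proposition 4.2.** *For $i=a,b$ and every $S\ge1$, in probability,*
$$
\sup_{|t|\le S}\big\|V_i^{(n)}(t,\cdot)-\mathcal V_i[F_n,G_n](t,\cdot)\big\|_{L^2(-S,S)}\to0 .
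$$

### Step 3: Limit points

A *fluid book* is a pair of measurable functions $F,G:\mathbb R^2\to[0,1]$ with the following three properties.

- **(a)** $F(t,\cdot)$ is non-increasing and right-continuous, $G(t,\cdot)$ is non-decreasing and left-continuous, and $F+G\ge1$ a.e. For some $\Lambda<\infty$, we have $(F,G)=(1,0)$ if $x<-\Lambda(1+t^2)$ and $(F,G)=(0,1)$ if $x>\Lambda(1+t^2)$.
- **(b)** The functions $V_i:=\mathcal V_i[F,G]$ are non-negative. In $x$, $V_a$ is non-decreasing and $V_b$ is non-increasing. Moreover, $FV_a=GV_b=0$ a.e.
- **(c)** The means $\bar a(t)$ of $-dF(t,\cdot)$ and $\bar b(t)$ of $dG(t,\cdot)$ satisfy $\int_{-1}^0(\bar a+\bar b)\,dt=0$.

**Proposition 4.3.** *Every subsequence has a further subsequence along which, on a suitable probability space, the following hold almost surely.*

- *$\Lambda_n$ converges.*
- *$(F_n,G_n)$ converges weakly-$*$ in $L^\infty(\mathbb R^2)^2$ to a fluid book $(F,G)$.*
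- *$V_i^{(n)}(t,\cdot)\to V_i(t,\cdot)$ in $L^2_{\rm loc}(\mathbb R)$, locally uniformly in $t$, for $i=a,b$.*

### Step 4: Identification of the limit

For a fluid book we define
$$
R(t):=\inf\{x:V_a(t,x)>0\},\qquad L(t):=\sup\{x:V_b(t,x)>0\},\qquad w:=R-L .
$$

**Proposition 4.4.** *The functions $L$ and $R$ are $O(1+t^2)$. For a.e. $t$, we have $0\le w\le w_\nu$, $(F,G)=(1,0)$ on $(-\infty,L)$, $(F,G)=(0,1)$ on $(R,\infty)$, and*
$$
F=\cos\theta-\frac{p_b}{\sqrt\nu}\sin\theta,\qquad G=\sqrt\nu\sin\theta+p_b\cos\theta,\qquad\theta:=\frac{x-L}{\sqrt\nu},\tag{4.2}
$$
*on $(L,R)$. Put $y_a:=R+\nu p_a$ and $y_b:=L-p_b$. Then $\bar a=y_b+1$ and $\bar b=y_a-\nu$ a.e. For all $(t,x)$,*
$$
\begin{aligned}
e^tV_a(t,x)&=\int_{-\infty}^te^u(x-y_a(u))\mathbf 1(x\ge R(u))\,du=\sup_{s\le t}\int_s^te^u(x-y_a(u))\,du,\\
e^tV_b(t,x)&=\int_{-\infty}^te^u(y_b(u)-x)\mathbf 1(x\le L(u))\,du=\sup_{s\le t}\int_s^te^u(y_b(u)-x)\,du .
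\end{aligned}\tag{4.3}
$$
*In particular,*
$$
R(t)=\inf_{s<t}\langle y_a\rangle_{s,t},\qquad L(t)=\sup_{s<t}\langle y_b\rangle_{s,t}.\tag{4.4}
$$

The system (4.4) is translation invariant and is not a strict contraction. To obtain uniqueness, we first show that the edges move monotonically.

**Proposition 4.5.** *For every fluid book, $R$ is non-decreasing on $\mathbb R$, $L$ is non-increasing on $[T,\infty)$, $V_a(t,x)=(x-R(t))^+$, and $(L,R)$ solves (2.3). On every half-line $(-\infty,t]$, the system (2.3) has at most one bounded measurable solution.*

### Step 5: End of the proof

Fluid books exist by Proposition 4.3. Hence, by Proposition 4.5, the system (2.3) has exactly one solution. By Proposition 4.4, all fluid books agree a.e. The limit is therefore deterministic, and the convergence in Proposition 4.3 holds in probability along the whole sequence.

The functions $V_i^{(n)}$ are monotone in $x$, and by (4.3) their limits are $1$-Lipschitz in $x$. So the convergence is locally uniform, which proves i).

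Next, $A(t)-c_n=\int(F_n(t,x)-\mathbf 1(x<0))\,dx$, and the integrand vanishes for $|x|>\Lambda_n(1+t^2)$. Hence the time integrals of $A-c_n$ converge in probability to those of $\bar a$. They are uniformly integrable by Proposition 4.1. The same argument applies to the bid, which proves ii).

Up to time $0$, the law of the book is invariant under reflecting prices and exchanging the two sides. Thus $\mathbb Ec_n=\mathbb EP(0)=0$. Since $I=(\bar a+\bar b)/2$ a.e., iii) follows from ii). ∎

## 5 Proofs

**Proof of Proposition 4.1.** First let $t\le-t_n+1$, and let $N$ be the number of market orders in $(-t_n,-t_n+2]$. On each side, the initial orders with remaining lifetime greater than $2$ form a Poisson process of intensity $ne^{-2}$, independent of $N$. By the argument of Section 2.3, $D(t)$ is at most the distance between the $(N+1)$-th such orders on the two sides. Since $N$ is Poisson with mean at most $Cn$, we get $\mathbb ED(t)^2\le C$.

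Now let $t>-t_n+1$. Put $x_0:=P(t-1)$, and let $N$ be the number of market orders in $(t-1,t+1]$. For $j\in\mathbb Z$, let $\Theta_j$ be the initial part, of Lebesgue measure $1/2$, of the set
$$
\{s\in(t-1,t]:B(s-)\le x_0+j\}\cup(t,\infty).
$$
This set is predictable for the filtration generated by the market orders and the potential orders, lifetimes included. Consider the potential sell orders submitted during $\Theta_j$ with lifetime greater than $2$. By Lemma A.2 i), their prices relative to $x_0$ form a Poisson process of intensity $ne^{-2}/2$.

Let $r_j$ be the distance from $x_0+j$ to the $(N+1)$-th of these prices above it. With $c_0=e^{-2}/4$, Chernoff's bound gives
$$
\mathbb P[r_j>r]\le\mathbb P[N\ge c_0nr]+\mathbb P[\operatorname{Poisson}(2c_0nr)\le c_0nr]\le Ce^{-cr}.
$$

Suppose that $B\le x_0+j$ during at least half of $(t-1,t]$. Then these $N+1$ orders enter the book by time $t$. None of them expires by time $t+1$, and at most $N$ are executed by then. Hence $A\le x_0+j+r_j$ on $[t,t+1]$.

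Symmetrically, there are variables $r_j'$ with the same tail bound and the following property. If $A\ge x_0+j$ during at least half of $(t-1,t]$, then $B\ge x_0+j-r'_j$ on $[t,t+1]$.

Let $x_1$ be a median of $P$ with respect to Lebesgue measure on $(t-1,t]$, and take $j=\lceil x_1-x_0\rceil$. Then $D(t)\le1+r_j+r'_{j-1}$ and $|j|\le D(t-1)+1$. Therefore
$$
D(t)\le\tfrac32+\tfrac12D(t-1)+\sup_{j\in\mathbb Z}\big(r_j+r'_{j-1}-|j|/2\big)^+ .
$$
By a union bound, the supremum is bounded in $L^2(\mathbb P)$, uniformly in $n$ and $t$. Induction in unit time steps gives $\sup_{n,t}\mathbb ED(t)^2<\infty$. The bound on $\Lambda_n$ follows from $\Lambda_n\le C\sum_{k\in\mathbb Z}D(k)/(1+k^2)$.

It remains to bound $\Gamma$. For $j\ge0$, consider the potential orders submitted in $(t-j-1,t-j]$ with lifetime at least $j$. Their prices form a Poisson process of intensity $2ne^{-j}$, independent of $P(t-j-1)$. Let $\xi_j$ be the supremum over $r\ge1$ of the number of these prices within distance $r$ of $P(t-j-1)$, divided by $nr$. Lemma A.2 ii) gives $\mathbb E\xi_j^2\le Ce^{-j}$.

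Every order in the book at time $t$ belongs to one of these families. Hence
$$
\Gamma(t)\le\sum_{j\ge0}\xi_j\Big(1+\sum_{i=1}^{j+1}D(t-i)\Big),
$$
and the Cauchy–Schwarz inequality finishes the proof. ∎

**Proof of Proposition 4.2.** We treat the sell side; the buy side is analogous. Let $U(t,x):=V_a^{(n)}(t,x-c_n)$ be the sell volume at prices up to $x$. This process is adapted to the filtration generated by the book. It jumps by $+1/n$ at rate $n(x-B)^+$ and by $-1/n$ at rate $nU+n\nu\mathbf 1(A\le x)$. Therefore
$$
\begin{aligned}
dU(t,x)&=\big((x-B)^+-U-\nu\mathbf 1(A\le x)\big)dt+dM(t,x),\\
d\langle M(\cdot,x)\rangle_t&=\tfrac1n\big((x-B)^++U+\nu\mathbf 1(A\le x)\big)dt,
\end{aligned}
$$
where $M(\cdot,x)$ is a martingale and $\langle M(\cdot,x)\rangle$ is its predictable variation.

Fix $S'\ge S$, and let $n$ be so large that $t_n\ge S'$. We solve the linear equation from time $-S'$ and use $(x-B)^+=\int_{-\infty}^x\mathbf 1(B<y)\,dy$. For $|t|,|x|\le S$ this gives
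$$
V_a^{(n)}(t,x)-\mathcal V_a[F_n,G_n](t,x)=e^{-t}\int_{-S'}^te^s\,dM(s,c_n+x)+E_n(t,x).
$$
The term $E_n$ consists of $e^{-S'-t}V_a^{(n)}(-S',x)$ and the part of (4.1) with $s<-S'$. Thus
$$
|E_n|\le C_S\,e^{-S'}(1+S'^2)(1+\Gamma(-S'))(1+\Lambda_n).
$$
By Proposition 4.1, this bound tends to zero in probability as $S'\to\infty$, uniformly in $n$.

To control the martingale term, take $x=P(-S')+z$ with $|z|\le K$. This level is known at time $-S'$. For $-S'\le t\le S$, Proposition 4.1 gives $\mathbb E(x-B(t))^+\le C_{S',K}$ and
$$
\mathbb EU(t,x)\le(1+K)\,\mathbb E\Gamma(-S')+\int_{-S'}^S\mathbb E(x-B(s))^+ds\le C_{S',K}.
$$
Doob's inequality and Fubini's theorem now yield
$$
\mathbb E\int_{-K}^K\sup_{-S'\le t\le S}\Big|\int_{-S'}^te^s\,dM(s,P(-S')+z)\Big|^2dz\le\frac{C_{S',K}}n .
$$
The variables $c_n-P(-S')$ are tight. So for large $K$, the interval $c_n+[-S,S]$ lies in $P(-S')+[-K,K]$ with probability close to one, uniformly in $n$. We let first $n$, then $K$, and finally $S'$ tend to infinity. ∎

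**Proof of Proposition 4.3.** The unit ball of $L^\infty(\mathbb R^2)$ is weakly-$*$ compact and metrizable, and $(\Lambda_n)$ is tight. By the theorems of Prokhorov and Skorokhod, we may pass to a subsequence along which $(F_n,G_n,\Lambda_n)$ converges almost surely. We may also assume that the errors in Proposition 4.2 tend to zero almost surely for all $S\in\mathbb N$.

Monotonicity in $x$, the inequality $F_n+G_n\ge1$ a.e., and the support bounds pass to the limit. After choosing one-sided continuous versions, we obtain (a). Property (c) follows from the definition of $c_n$.

Fix $t$. The double integral in $\mathcal V_a[F_n,G_n](t,x)$ converges for every $x$, because the support bounds let us write it with an integrable test function. The function
$$
x\mapsto\int_{-\infty}^te^{s-t}\nu(s)F_n(s,x)\,ds
$$
is bounded and monotone, and it converges weakly. Hence it converges a.e. and in $L^2_{\rm loc}$. The functions $\mathcal V_a[F_n,G_n]$ are locally Lipschitz in $t$, uniformly in $n$, so the convergence is locally uniform in $t$. Proposition 4.2 then gives the convergence of $V_a^{(n)}$.

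It follows that $V_a(t,\cdot)$ agrees a.e. with a non-negative, non-decreasing function. It is right-continuous by (4.1), so it has these properties everywhere. Finally, $F_nV_a^{(n)}=0$. The first factor converges weakly and the second strongly, so $FV_a=0$ a.e. The buy side is treated in the same way. ∎

**Proof of Proposition 4.4.** By (4.1), $V_a$ is locally Lipschitz in $t$. It vanishes for $x<-\Lambda(1+t^2)$, because $F=1$ there and $V_a$ is monotone in $x$. It is positive for $x>C(1+t^2)$ by (a) and (4.1). Hence $R=O(1+t^2)$, and similarly for $L$.

By (b), for a.e. $t$ we have $F=0$ on $[R,\infty)$ and $G=0$ on $(-\infty,L]$. Since $F+G\ge1$, it follows that $L\le R$, that $G=1$ on $(R,\infty)$, and that $F=1$ on $(-\infty,L)$.

For fixed $x$, the derivative of $e^tV_a(t,x)$ vanishes a.e. on the set $\{t:V_a(t,x)=0\}$. We apply this for all rational $x$, and do the same for $V_b$. By one-sided continuity we obtain, for a.e. $t$,
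$$
\int_{-\infty}^xG\,dy=\nu(1-F(x))\quad(x<R),\qquad\int_x^\infty F\,dy=1-G(x)\quad(x>L).\tag{5.1}
$$

Suppose that $L<R$. On $(L,R)$, (5.1) gives Luckock's equation
$$
\nu F'=-G,\qquad G'=F,\qquad F(L+)=G(R-)=1 .
$$
Its solution is (4.2) with $G(L+)\ge0$ in place of $p_b$. Since $F\ge0$, we must have $\varphi=w/\sqrt\nu\le\pi/2$. The condition $G(R-)=1$ reads $\sqrt\nu\sin\varphi+G(L+)\cos\varphi=1$, and it implies $w\le w_\nu$.

If $\varphi<\pi/2$, this condition gives $G(L+)=p_b$, and then $F(R-)=p_a$. If $\varphi=\pi/2$, then $\nu=1$ and $0\le F(R-)=-G(L+)\le0$, so both values are zero, in agreement with (2.2). Consequently,
$$
\int_L^RF\,dx=1-p_b,\qquad\int_L^RG\,dx=\nu(1-p_a).
$$
These identities also hold if $L=R$, since then $p_a=p_b=1$.

They give the formulas for $\bar a$ and $\bar b$. They also show that the bracket in the first line of (4.1) equals $x-y_a(s)$ for $x\ge R(s)$. By (5.1), it vanishes for $x<R(s)$. This proves the first expression for $V_a$ in (4.3).

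The second expression is Skorokhod's reflection formula. Since $y_a\ge R$, we have $(x-y_a)\mathbf 1(x\ge R)\ge x-y_a$. Together with $V_a(s,x)\ge0$, this shows that $e^tV_a(t,x)$ is at least the supremum. Conversely, let $s\in[-\infty,t]$ be the last zero of $V_a(\cdot,x)$ up to time $t$, with $s=-\infty$ if there is none. Then $x\ge R$ on $(s,t]$, which gives equality.

The argument for $V_b$ is the same, and (4.4) follows from (4.3). ∎

**Proof of Proposition 4.5.** By continuity of $V_a$ and $V_b$ in $t$, the functions $R$, $-L$ and $w$ are upper semicontinuous. Moreover, for all $s<t$,
$$
R(t)\le\operatorname*{ess\,sup}_{(s,t)}R,\qquad L(t)\ge\operatorname*{ess\,inf}_{(s,t)}L .\tag{5.2}
$$
Indeed, let $x_1$ be the essential supremum and let $x_2>x_1$. Then (4.3) and the monotonicity of $V_a(s,\cdot)$ give
$$
e^tV_a(t,x_2)-e^tV_a(t,x_1)\ge(e^t-e^s)(x_2-x_1)>0 .
$$
The second inequality in (5.2) is symmetric.

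**Step 1: Edges under pressure.** *If $p_a\ge c>0$ a.e. on a bounded interval $(s_0,s_1)$, then $R$ is non-decreasing on $[s_0,s_1]$. The same holds for $p_b$ and $-L$.*

Let $R_*$ be the essential infimum of $R$ on $(s_0,s_1)$, and let $t\in(s_0,s_1]$. If $s\ge s_0$, then $\langle y_a\rangle_{s,t}\ge R_*+c$. If $s<s_0$, then $\langle y_a\rangle_{s,t}$ is a convex combination of $\langle y_a\rangle_{s,s_0}\ge R(s_0)$ and $\langle y_a\rangle_{s_0,t}\ge R_*+c$. By (4.4),
$$
R(t)\ge\min\big(R(s_0),R_*+c\big).
$$
Taking the essential infimum over $t$ gives $R_*\ge R(s_0)$, and therefore $R(t)\ge R(s_0)$. The left endpoint may be replaced by any later time, which proves the claim.

**Step 2: Balanced order flow.** *Let $\nu=1$ on $(s_0,s_1)$, where $s_1\le\infty$. Suppose that $s_0=-\infty$ or $w(s_0)<\pi/2$. Then $R$ and $-L$ are non-decreasing on $[s_0,s_1)\cap\mathbb R$.*

Here $p_a=p_b=\tan(\pi/4-w/2)$ a.e. The set $O:=\{t\in(s_0,s_1):w(t)<\pi/2\}$ is open, and $w$ is bounded away from $\pi/2$ on its compact subsets. By Step 1, the functions $R$, $-L$ and $w$ are non-decreasing on each component of $O$.

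Suppose that a component has a finite left endpoint $s'$, and let $t$ belong to this component. Then $w\le w(t)<\pi/2$ on $(s',t)$, so Step 1 applies on $[s',t]$. In particular $w(s')<\pi/2$, which forces $s'=s_0$. Hence $O=(s_0,s^*)$ for some $s^*\in[s_0,s_1]$, and the claim holds before time $s^*$. If $s_0$ is finite, then $s^*>s_0$ by upper semicontinuity.

On $(s^*,s_1)$ we have $w=\pi/2$ and $p_a=p_b=0$ a.e. By (4.3), $e^tV_a$ and $e^tV_b$ are then non-decreasing in $t$. So $R$ and $-L$ are non-increasing from time $s^*$ on. Their sum is a.e. constant, so both are constant on $(s^*,s_1)$.

It remains to exclude a jump when $s_0<s^*<s_1$. By (5.2) and the above, neither $R$ nor $-L$ can jump upwards at $s^*$, from the left or to the right. A downward jump is impossible as well, because $w(s^*-)\le\pi/2=w(s^*+)$.

**Step 3: The book before the metaorder.** Suppose that $R$ is non-decreasing on $(-\infty,t]$. Then (4.3) gives $V_a(t,x)=x-\langle y_a\rangle_{-\infty,t}$ for $x\ge R(t)$. The function $V_a(t,\cdot)$ is convex, hence continuous, so it vanishes at $R(t)$. Thus
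$$
R(t)=\langle y_a\rangle_{-\infty,t},\qquad V_a(t,x)=(x-R(t))^+ .
$$
Consequently, on every open half-line unbounded to the left on which $R$ is non-decreasing, it is locally absolutely continuous with $R'=y_a-R=\nu p_a$. Likewise, $L'=-p_b$ on every such half-line on which $L$ is non-increasing.

By Step 2, both statements apply on $(-\infty,0)$, so $w'=2\tan(\pi/4-w/2)$ there. If $w(t)<\pi/2$ for some $t<0$, then $w'$ is bounded below by a positive constant on $(-\infty,t)$. This contradicts $w\ge0$.

Hence $w=\pi/2$, and $L$ and $R$ are constant on $(-\infty,0)$. Since $\bar a+\bar b=L+R$ there, property (c) gives $(L,R)=(-\pi/4,\pi/4)$. By (4.4), this also holds at time $0$.

**Step 4: During and after the metaorder.** On $(0,T)$, Lemma A.1 and Assumption 2 give $p_a\ge\sqrt{m/\nu}\ge c$ and $w\le w^*$ a.e., for some $w^*<\pi/2$. By Step 1, $R$ is non-decreasing on $[0,T]$.

By (5.2), we have $R(T)\le R(T-)$ and $L(T)\ge R(s)-w^*$ for all $s\in(0,T)$. Hence $w(T)\le w^*$, and Step 2 applies on $[T,\infty)$.

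So $R$ is non-decreasing on $\mathbb R$, and $L$ is non-increasing on $[T,\infty)$. Step 3 and (4.4) now give (2.3) and the formula for $V_a$.

**Step 5: Uniqueness.** For two solutions of (2.3), let $\Delta$ denote differences, and put
$$
d_L(t):=\sup_{s\le t}|\Delta L(s)|,\qquad d_R(t):=\sup_{s\le t}|\Delta R(s)| .
$$
By Lemma A.1, at a.e. time we have $\Delta(L-p_b)=(1-\lambda)\Delta L+\lambda\Delta R$ for some $\lambda\in[1/2,1]$. If $d_L(t)>d_R(t)$, the equation for $L$ would give $d_L(t)\le(d_L(t)+d_R(t))/2$, which is absurd. So $d_L\le d_R$.

Lemma A.1 also gives $|\Delta(\nu p_a)|\le|\Delta w|\le2d_R$. By Gronwall's lemma, $d_R=0$, and hence $d_L=0$. ∎

**Proof of Corollary 2.3.** At negative times, $\bar a=1-\pi/4=-\bar b$ and $V_a(t,x)=(x-\pi/4)^+$. Part i) follows from Theorem 2.1 ii).

For ii), we shift back to the frame of the price. The volume in question is $V_a^{(n)}(t,A(t)-c_n+d)$. By Theorem 2.1 i) and the tightness of $\Lambda_n$, it may be replaced by
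$$
(A(t)-c_n+d-\pi/4)^+=\int_{\pi/4-d}^\infty F_n(t,x)\,dx .
$$
In the limit, $F(t,\pi/4-z)=\sin(\min(z,\pi/2))$ for $z>0$ by (4.2), and $F=0$ to the right of $\pi/4$. This gives ii).

After the volume $q'$ is removed, the ask is at $c_n+\pi/4+q'+o(1)$, uniformly on $[t_1,t_2]$ in probability. Subtracting $c_n+\bar a$ gives iii). ∎

### 5.1 Proof of Theorem 2.2

Let $(F,G)$ be the limiting fluid book. We measure the displacements of the edges and the narrowing of the window by
$$
\ell:=L+\pi/4,\qquad r:=R-\pi/4,\qquad\gamma:=\ell-r=\pi/2-w .
$$
We have $r\ge0$, and $\gamma\ge0$ a.e. By (5.2), $\ell\ge0$ everywhere. On $(T,\infty)$, the functions $\ell$ and $\gamma$ are non-increasing, $0\le\gamma\le\pi/2$, and $I=\ell-\gamma/2$.

**Step 1: The density of buy orders.** Let $\rho:=-\partial_xV_b$, which exists for a.e. $x$ by convexity and vanishes for $x>L(t)$. Since $\ell\ge0$, (4.3) gives $\rho=1$ for $x<-\pi/4$. For $z>0$ put
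$$
k(z):=e^T\big(1-\rho(T,z-\pi/4)\big).
$$
We claim that $1\le k\le e^T$. The upper bound holds because $\rho\ge0$. For the lower bound, let $x>-\pi/4$. Then $y_b<x$ at negative times, so the supremum in (4.3) may be restricted to $s\ge0$. It follows that $\rho(T,x)\le1-e^{-T}$.

Since $L$ is non-increasing after time $T$, the first expression for $V_b$ in (4.3) gives
$$
\rho(t,z-\pi/4)=1-e^{-t}k(z),\qquad0<z<\ell(t),\quad t\ge T .
$$

**Step 2: A conservation law.** Let $F_0,G_0$ be the profiles (4.2) at negative times. Put $f:=F-F_0$ and $g:=G-G_0$; both have compact support in $x$, locally uniformly in time. By (4.1),
$$
\begin{aligned}
V_a(t,x)-(x-\tfrac\pi4)^+&=\int_0^te^{s-t}\Big(\int_{-\infty}^xg\,dy+f-m(1-F)\Big)ds,\\
V_b(t,x)-(-\tfrac\pi4-x)^+&=\int_0^te^{s-t}\Big(\int_x^\infty f\,dy+g\Big)ds .
\end{aligned}
$$
The $x$-derivatives of both sides are compactly supported measures. Let $u$ satisfy $u''=-u$. We test the derivative of the first line with $u$, test that of the second with $-u'$, and add. The terms with $f$ and $g$ contribute
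$$
\int(ug-u'f+u'f+u''g)\,dx=0 .
$$
What remains is
$$
-\int_{\pi/4}^{R(t)}u\,dx+\int_{-\pi/4}^{L(t)}u'\rho(t,x)\,dx=-\int_0^te^{s-t}m(s)\int u(x)\,\big(-dF(s,x)\big)\,ds .\tag{5.3}
$$

Define
$$
\chi(s):=\int e^{i(x+\pi/4)}\big(-dF(s,x)\big),\qquad Z:=\int_0^Te^sm(s)\chi(s)\,ds .
$$
For $t>T$, take $u(x)=e^{i(x-L(t))}$ in (5.3). By Step 1, the left-hand side equals
$$
1-e^{-i\gamma}-ie^{-t}\int_0^\ell e^{i(z-\ell)}k(z)\,dz,
$$
and the right-hand side equals $-e^{-t}e^{-i\ell}Z$. Taking imaginary and real parts, we find
$$
e^t\sin\gamma=\int_0^\ell\cos(\ell-z)k(z)\,dz-\operatorname{Im}(e^{-i\ell}Z),\tag{5.4}
$$
$$
e^t(1-\cos\gamma)=\int_0^\ell\sin(\ell-z)k(z)\,dz-\operatorname{Re}(e^{-i\ell}Z).\tag{5.5}
$$

By (5.4), $\gamma=O(e^{-t})$. Hence $J=\lim I(t)=\lim\ell(t)$ exists, and the left-hand side of (5.5) tends to zero. Therefore
$$
\int_0^J\sin(J-z)k(z)\,dz=\operatorname{Re}(e^{-iJ}Z).\tag{5.6}
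$$
For small $J$, the left-hand side is quadratic in $J$ and the right-hand side is linear in the size of the metaorder. This is the source of the square root.

**Step 3: Proof of i).** Let $\eta:=T+\sqrt{\bar m}$ be small. All $O$-terms in this step have absolute constants. Put $\bar\kappa:=\pi/2-w_{1+\bar m}=O(\sqrt{\bar m})$.

By Lemma A.1, $p_b\ge(w_\nu-w)/2$, and hence $y_b+\pi/4\le(\ell+r+\bar\kappa)/2$ a.e. Let $\ell^*(t):=\sup_{s\le t}\ell(s)$. Since $r$ is non-decreasing, (4.4) gives $\ell^*\le(\ell^*+r+\bar\kappa)/2$. Thus $\gamma\le\bar\kappa$.

Using Lemma A.1 again, we get
$$
p_b\le w_\nu-w\le\bar\kappa,\qquad r'=\sqrt{\nu(p_b^2+m)}=O(\sqrt{\bar m}).
$$
So $\ell=O(\sqrt{\bar m})$ on $[0,T]$, and by monotonicity at all later times. By (4.2), $F(s,x)=\cos(x-L(s))+O(\sqrt{\bar m})$ on $(L,R)$. An integration by parts yields
$$
\chi(s)=e^{i\ell(s)}+i\int_{L(s)}^{R(s)}e^{i(x+\pi/4)}F(s,x)\,dx=\frac12+\frac{i\pi}4+O(\sqrt{\bar m}).\tag{5.7}
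$$

Hence $|Z|=O(q)$ and $\operatorname{Re}(e^{-i\ell}Z)=\frac q2(1+O(\eta))$ for all $t>T$. As $k=1+O(\eta)$, equation (5.6) gives $J^2=q(1+O(\eta))$. This is the claim for $t=\infty$.

For finite $t>T$, we have $\ell\ge J\ge\sqrt q/2$. Since $\sqrt q\le\sqrt{\bar mT}\le\eta$, it follows that $|Z|=O(\eta\ell)$. Equation (5.4) now gives $\gamma=e^{-t}\ell\,(1+O(\eta))$. Inserting this into (5.5), we obtain
$$
\ell^2\big(1-e^{-t}+O(\eta)\big)=q\,(1+O(\eta)).
$$
Finally, $I=\ell\,(1-e^{-t}/2)(1+O(\eta))$ and $1-e^{-t}\ge\min(1,t)/2$. This proves i).

**Step 4: Proof of ii).** By Example 1, on $(0,T)$ we have $F(s,x)=\cos(\omega(x-L(s)))$ on $(L,R)$, where $\omega:=\nu^{-1/2}$. This profile moves with speed $v$, so $\chi(s)=e^{ivs}\chi_0$ for a constant $\chi_0$.

To compute $\operatorname{Re}\chi_0$, take $R=\pi/4$, so that $\cos(x+\pi/4)=\sin(R-x)$. Using $\sin(\omega w_\nu)=\omega$, we get
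$$
\operatorname{Re}\chi_0=\sin w_\nu-\int_0^{w_\nu}\cos(w_\nu-z)\cos(\omega z)\,dz=\sin w_\nu-\frac{\sin w_\nu-\omega^2}{1-\omega^2}=\frac{1-\sin w_\nu}m .
$$

For small $T$ we have $J\le\ell(T)=\kappa+vT<\pi/2$. The left-hand side of (5.6) therefore lies between $1-\cos J$ and $e^T(1-\cos J)$. Since $Z=q\chi_0(1+O(T))$, it follows first that $J\to0$, and then that $J^2\sim2q\operatorname{Re}\chi_0$. This proves ii).

**Step 5: Proof of iii).** The first assertion follows from (3.1), since $\kappa\sim v\sim\sqrt m$. By (3.1) and (4.3), for $0<z<\kappa+vT$,
$$
e^TV_b(T,z-\pi/4)=\int_0^Te^s(\kappa+vs-z)^+ds,\qquad\text{so}\qquad k(z)=\exp\big((z-\kappa)^+/v\big).
$$
The ratio $J/\sqrt m$ is bounded, and (5.7) holds with a constant depending on $T$. We divide (5.6) by $m$ and find that every limit point $j$ of $J/\sqrt m$ solves
$$
\int_0^j(j-z)e^{(z-1)^+}dz=\frac{e^T-1}2 .
$$
The left-hand side equals $j^2/2$ for $j\le1$ and $e^{j-1}-1/2$ for $j\ge1$. Solving for $j$ proves iii). ∎

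## Appendix A: Auxiliary results

**Lemma A.1.** *The function $\nu\mapsto w_\nu$ is strictly decreasing, with $w_1=\pi/2$ and $w_{1+m}=\pi/2-\sqrt m+O(m)$ as $m\to0$. For $0\le w\le w_\nu$, the functions $p_a$ and $p_b$ are non-negative, and*
$$
p_b(\nu,w_\nu)=0,\qquad\nu p_a^2=p_b^2+\nu-1,\qquad\tfrac12\le-\partial_wp_b\le1,\qquad0\le-\partial_w(\nu p_a)\le1 .
$$
*For $\nu=1$ we have $p_a=p_b=\tan(\pi/4-w/2)$.*

*Proof.* The function $\arcsin(s)/s$ is strictly increasing on $(0,1]$, and $w_{1+m}=\sqrt{1+m}\,(\pi/2-\arctan\sqrt m)$. The identities and the non-negativity follow directly from (2.2). Differentiation gives
$$
-\partial_wp_b=\frac{1-\nu^{-1/2}\sin\varphi}{1-\sin^2\varphi},\qquad-\partial_w(\nu p_a)=\frac{1-\sqrt\nu\sin\varphi}{1-\sin^2\varphi}.
$$
The bounds follow from $0\le\sin\varphi\le\nu^{-1/2}\le1$. ∎

**Lemma A.2.** *i) Let $\Theta$ be a predictable subset of $(s_0,s_0+2]$ with deterministic Lebesgue measure $h$, and let $x_0$ be known at time $s_0$. Then the values $x-x_0$, taken over the points $(s,x,\zeta)$ of $\Pi_a$ with $s\in\Theta$ and $\zeta>2$, form a Poisson process of intensity $nhe^{-2}$.*

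*ii) Let $N$ be a Poisson process on $\mathbb R$ with intensity $\lambda n$, where $\lambda\le2$ and $n\ge1$. Then $\xi:=\sup_{r\ge1}N([-r,r])/(nr)$ satisfies $\mathbb E\xi^2\le C\lambda$.*

*Proof.* i) Let $f\ge0$ be measurable with compact support. Let $X_t$ be the sum of $f(x-x_0)$ over the points in question with $s\le t$. By the exponential formula for Poisson random measures,
$$
\exp\Big(-X_t+ne^{-2}\,|\Theta\cap(s_0,t]|\int(1-e^{-f})\,dx\Big)
$$
is a bounded martingale. Its expectation at $t=s_0+2$ gives the required Laplace functional.

ii) Rounding $r$ up to a power of two gives
$$
\xi\le4\lambda+2\sup_{k\ge0}\frac{|N([-2^k,2^k])-2^{k+1}\lambda n|}{2^kn}.
$$
The second moments of the terms in the supremum sum to $4\lambda/n$. ∎

## References

[1] F. Abergel and A. Jedidi. A mathematical approach to order book modeling. *Int. J. Theor. Appl. Finance* 16, 2013.

[2] R. Almgren, C. Thum, E. Hauptmann and H. Li. Direct estimation of equity market impact. *Risk* 18(7), 2005.

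[3] R. Cont, S. Stoikov and R. Talreja. A stochastic model for order book dynamics. *Oper. Res.* 58:549–563, 2010.

[4] M. G. Daniels, J. D. Farmer, L. Gillemot, G. Iori and E. Smith. Quantitative model of price diffusion and market friction based on trading as a mechanistic random process. *Phys. Rev. Lett.* 90:108102, 2003. arXiv:cond-mat/0112422.

[5] J. Donier, J. Bonart, I. Mastromatteo and J.-P. Bouchaud. A fully consistent, minimal model for non-linear market impact. *Quant. Finance* 15:1109–1121, 2015.

[6] U. Horst and D. Kreher. A weak law of large numbers for a limit order book model with fully state dependent order dynamics. *SIAM J. Financial Math.* 8, 2017.

[7] U. Horst and M. Paulsen. A law of large numbers for limit order books. *Math. Oper. Res.* 42, 2017.

[8] W. Huang and M. Rosenbaum. Ergodicity and diffusivity of Markovian order book models: a general framework. *SIAM J. Financial Math.* 8, 2017.

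[9] P. J. Hunt and T. G. Kurtz. Large loss networks. *Stochastic Process. Appl.* 53:363–378, 1994.

[10] P. Jusselin and M. Rosenbaum. No-arbitrage implies power-law market impact and rough volatility. *Math. Finance* 30, 2020.

[11] F. Kelly and E. Yudovina. A Markov model of a limit order book: thresholds, recurrence, and trading strategies. *Math. Oper. Res.* 43:181–203, 2018.

[12] D. Kreher and C. Milbradt. Jump diffusion approximation for the price dynamics of a fully state dependent limit order book model. arXiv:2010.13497, 2020.

[13] T. G. Kurtz. Averaging for martingale problems and stochastic approximation. In *Applied Stochastic Analysis*, Springer, 1992.

[14] H. Luckock. A steady-state model of the continuous double auction. *Quant. Finance* 3:385–404, 2003.

[15] I. Mastromatteo, B. Tóth and J.-P. Bouchaud. Agent-based models for latent liquidity and concave price impact. *Phys. Rev. E* 89:042805, 2014.

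[16] I. Mastromatteo, B. Tóth and J.-P. Bouchaud. Anomalous impact in reaction-diffusion models. arXiv:1403.3571, 2014.

[17] J. Muhle-Karbe, Y. Ouazzani Chahdi, M. Rosenbaum and G. Szymanski. A unified theory of order flow, market impact, and volatility. arXiv:2601.23172, 2026.

[18] V. Peržina and J. M. Swart. How much market making does a market need? *J. Appl. Probab.* 55, 2018. arXiv:1612.00981.

[19] A. Ravagnani and F. Lillo. Modeling metaorder impact with a non-Markovian zero intelligence model. Preprint, 2025.

[20] Y. Sato, S. Fujiwara and K. Kanazawa. Exactly solvable model for the price diffusivity puzzle under long-range correlated market-order flow. arXiv:2608.00988, 2026.

[21] E. Smith, J. D. Farmer, L. Gillemot and S. Krishnamurthy. Statistical theory of the continuous double auction. *Quant. Finance* 3:481–514, 2003.

[22] J. M. Swart. Rigorous results for the Stigler–Luckock model for the evolution of an order book. *Ann. Appl. Probab.* 28, 2018. arXiv:1605.01551.

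[23] B. Tóth, Y. Lempérière, C. Deremble, J. de Lataillade, J. Kockelkoren and J.-P. Bouchaud. Anomalous price impact and the critical nature of liquidity in financial markets. *Phys. Rev. X* 1:021006, 2011.

[24] T. Wakatsuki and K. Kanazawa. Mean-field theory of the Santa Fe model revisited: a systematic derivation from an exact BBGKY hierarchy for the zero-intelligence limit-order book model. arXiv:2510.01814, 2025.
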